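# A short proof of the rank bound for scattered-automatic linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kartzow and Schlicht proved that a scattered linear order presented by automata with an oracle, on finite words indexed by a scattered order of rank $1+\alpha$, has rank below $\omega^{\alpha+1}$. We give a short, self-contained proof by bounding the Cantor–Bendixson rank of the closure of the set of rows of an arbitrary binary relation. The same bound gives the other two limitation theorems of their paper, on well-founded forests and on the atomless Boolean algebra, in stronger form.

## 1. Introduction

### The theorem

The condensations $\sim_\beta$ of a linear order are defined as follows. The relation $\sim_0$ is equality, $a\sim_{\beta+1}b$ holds if the closed interval between $a$ and $b$ meets finitely many $\sim_\beta$-classes, and unions are taken at limits. The classes are intervals, and the condensations of an interval are the restrictions of those of the whole order. By Hausdorff's theorem [13, Ch. 5], an order $L$ is scattered (contains no copy of $\mathbb Q$) if and only if some $L/{\sim_\beta}$ is finite. The least such $\beta$ is $\mathrm{FC}_*(L)$. The variant $\mathrm{FC}(L)\ge \mathrm{FC}_*(L)$ asks for a single class.

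Fix a finite alphabet with a blank letter. A *finite $L$-word* is a map from $L$ to the alphabet whose support, the set of non-blank positions, is finite. Write $W=W_L$ for the set of these words.

A relation $R\subseteq W^r$ is *$L$-oracle-automatic* if there are a Bruyère–Carton automaton [2] and a fixed, possibly infinite, word $o$ on $L$ such that $(x_1,\dots,x_r)\in R$ exactly when the automaton accepts $x_1,\dots,x_r,o$ read in parallel. A structure is *finite word $L$-oracle-automatic* if its domain is a subset of $W$ and its domain and relations are $L$-oracle-automatic.

**Theorem 1** (Kartzow–Schlicht [8]). *Let $L$ be scattered, and let $A$ be a finite word $L$-oracle-automatic scattered linear order. If $\mathrm{FC}_*(L)=1+\alpha$, then $\mathrm{FC}_*(A)<\omega^{\alpha+1}$. If $\mathrm{FC}_*(L)=0$, then $\mathrm{FC}_*(A)=0$.*

In particular, in the first case every ordinal with such a presentation is below $\omega^{\omega^{\alpha+1}}$.

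### Previous work

For ordinary finite words, the bound is due to Delhommé [3] for ordinals and to Khoussainov, Rubin and Stephan [10] for linear orders. Schlicht and Stephan [14] treated the case where $L$ is an ordinal and showed that the bound is sharp. The tree-automatic analogue is due to Huschenbett [4] and to Jain, Khoussainov, Schlicht and Stephan [7].

The only proof of the full Theorem 1 that I know is the one in [8]. It combines a pigeonhole argument with four results:

1. a theorem decomposing definable substructures into "tamely colourable sum-of-box augmentations" of oracle-automatic structures;
2. Huschenbett's bound on the rank of a tamely colourable box augmentation of scattered orders, which is the technical core of [4];
3. the theorem of [10] on ranks under finite partitions;
4. a lemma of [4] providing closed intervals of prescribed rank.

### What is new

We use none of these four results. For a binary relation $R$ on a set $Y$, the *row* of $x$ is $R_x=\{y:R(x,y)\}$. Let $K(R)$ be the closure of the set of rows in the product space $2^Y$. In Section 2 we define *finite width*, a Myhill–Nerode condition satisfied by every oracle-automatic relation. We prove the following.

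**Theorem 2.** *Let $\mathrm{FC}_*(L)\le 1+\alpha$, and let $R\subseteq W^2$ have finite width. If the space $K(R)$ is scattered, its Cantor–Bendixson rank is below $\omega^{\alpha+1}$.*

For a linear order, $K(\le)$ is a space of cuts and its rank is $\mathrm{FC}_*$, so Theorem 1 follows.

The simplification comes from this change of object. When words are cut into blocks, a row of $R$ is a continuous function of finitely many rows of relations on the blocks. Huschenbett's bound can therefore be replaced by the elementary behaviour of rank under products and continuous images. This loses a constant factor, which the pigeonhole argument absorbs. We construct no automata, use no colourings, and do not assume that $L$ is countable.

Sections 2 and 3 contain the whole proof, including the textbook topology. Section 4 derives stronger forms of the other two limitation theorems of [8].

The use of boxes goes back to Delhommé [3], and the final pigeonhole step is adapted from [8]. For $L=\omega$, bounded width is essentially the condition of Kruckman, Rubin, Sheridan and Zax [12]. The space $K(R)$ is the local type space of model theory, and the link between condensations and derivatives of the space of cuts is classical.

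## 2. Preliminaries

We write $\oplus$ for the natural sum of ordinals. It is strictly increasing in each argument, the ordinals below $\omega^\delta$ are closed under it, and $\omega^\delta m\oplus\omega^\delta n=\omega^\delta(m+n)$ for $m,n\in\mathbb N$.

### Width

Let $I$ be a possibly empty interval of $L$. For $s\in W_{L\setminus I}$ and $u\in W_I$, let $su\in W$ be their union. The *$I$-residual* of $R\subseteq W^r$ in the *context* $(s_1,\dots,s_r)\in W_{L\setminus I}^r$ is
$$\{(u_1,\dots,u_r)\in W_I^r : (s_1u_1,\dots,s_ru_r)\in R\}.$$
We say that $R$ has *width at most $k$* if it has at most $k$ distinct $I$-residuals for every interval $I$. A residual of a residual is a residual. So each $I$-residual of such an $R$ has width at most $k$ as a relation on $W_I$.

**Lemma 3.** *Every $L$-oracle-automatic relation has finite width.*

*Proof.* A run labels the cuts of $L$ with states from a finite set $Q$, subject to local conditions on either side of each cut. Thus a run on a concatenation is the same as a pair of runs on the factors that agree at the common cut. Write $L=I'+I+I''$. An $I$-residual is then determined by two sets of states: those reachable from an initial state by reading the context and oracle on $I'$, and those from which a final state is reachable by reading them on $I''$. So the width is at most $4^{|Q|}$. ∎

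Nothing else about automata will be used.

### Cantor–Bendixson rank

All spaces are compact Hausdorff. Let $K^{(0)}=K$, let $K^{(\beta+1)}$ be the set of non-isolated points of $K^{(\beta)}$, and take intersections at limits. The space $K$ is *scattered* if some $K^{(\beta)}$ is empty. Its *rank* $\operatorname{rk}K$ is then the least $\beta$ with $K^{(\beta)}$ finite. For $K\ne\emptyset$ this is, by compactness, also the largest $\beta$ with $K^{(\beta)}\neq\emptyset$.

**Lemma 4** (standard). *Let $K$ and $K'$ be scattered.*

- (a) *Closed subspaces and continuous images of $K$ are scattered, of rank at most $\operatorname{rk}K$.*
- (b) *$K\times K'$ is scattered, of rank at most $\operatorname{rk}K\oplus\operatorname{rk}K'$.*
- (c) *If $K$ is the union of closed sets $K_1,\dots,K_n$, then $\operatorname{rk}K=\max_i\operatorname{rk}K_i$.*
- (d) *If $\emptyset\ne K\subseteq 2^Y$ and $\beta\le\operatorname{rk}K$, then $\operatorname{rk}(K\cap O)=\beta$ for some basic clopen set $O\subseteq 2^Y$.*

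*Proof.* (a) For a closed subspace $H$ we have $H^{(\beta)}\subseteq K^{(\beta)}$. For a continuous surjection $\pi:K\to H$ we show $H^{(\beta)}\subseteq\pi(K^{(\beta)})$ by induction. The limit step follows from compactness of the fibres. For the successor step, let $q\notin\pi(K^{(\beta+1)})$. Then $K^{(\beta)}\setminus\pi^{-1}(q)$ is closed, since only isolated points were removed. Its image is closed, omits $q$, and contains $H^{(\beta)}\setminus\{q\}$. Hence $q\notin H^{(\beta+1)}$.

(b) Let $|p|$ be the index of the last derivative containing $p$. Each point has a neighbourhood in which all other points have smaller index. So $(p,q)$ has a neighbourhood in which all other points $(p',q')$ satisfy $|p'|\oplus|q'|<|p|\oplus|q|$. By induction on $\beta$, every $(p,q)\in(K\times K')^{(\beta)}$ satisfies $|p|\oplus|q|\ge\beta$.

(c) Apply (a): $K$ contains each $K_i$ and is a continuous image of their disjoint sum.

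(d) Choose $O$ isolating a point of $K^{(\beta)}$. Since $O$ is open, $(K\cap O)^{(\beta)}=K^{(\beta)}\cap O$, which is a singleton. ∎

**Lemma 5.** *If $(A,\le)$ is a scattered linear order with $A\subseteq W$, then $K=K(\le)$ is scattered and $\operatorname{rk}K=\mathrm{FC}_*(A)$.*

*Proof.* Each row is a possibly empty final segment of $A$. This is a closed condition, so it holds for every member of $K$. For $a<b$, let $S_{ab}$ be the clopen set $\{Z\in K: a\notin Z,\ b\in Z\}$. We show by induction that
$$a\sim_\beta b\iff S_{ab}\cap K^{(\beta)}=\emptyset .$$
In other words, the $\sim_\beta$-classes are exactly the pieces into which the members of $K^{(\beta)}$ cut $A$.

For $\beta=0$ both sides fail, since the row of $b$ lies in $S_{ab}$. The limit step follows from compactness. Given the statement for $\beta$, the interval $[a,b]$ meets finitely many $\sim_\beta$-classes if and only if $S_{ab}\cap K^{(\beta)}$ is finite. As $S_{ab}$ is compact and open, this holds if and only if $S_{ab}\cap K^{(\beta+1)}=\emptyset$.

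It follows that $A/{\sim_\beta}$ is finite if and only if $K^{(\beta)}$ is finite. ∎

## 3. The proof

For a binary relation $R$ and a set $U$ of first arguments, let $K(R,U)$ be the closure of $\{R_x:x\in U\}$. Write $\operatorname{rk}(R,U)$ and $\operatorname{rk}(R)$ for the ranks of $K(R,U)$ and $K(R)$. We identify relations with their truth functions.

Suppose $L=I_1+\dots+I_n$. Identify $W$ with $\prod_iW_{I_i}$, and write $x_i$ for the restriction of $x$ to $I_i$. A *box* is a nonempty set $U=U_1\times\dots\times U_n$ with $U_i\subseteq W_{I_i}$. Given $R\subseteq W^2$, let $\mathcal G_i(U)$ be the set of $I_i$-residuals of $R$ in contexts $(s,t)$ with $s\in\prod_{j\ne i}U_j$ and $t$ arbitrary.

**Lemma 6.** *Let $R\subseteq W^2$ have finite width, and let $U$ be a box. Below, $(i,G)$ ranges over the finitely many pairs with $G\in\mathcal G_i(U)$.*

- (a) *There is a Boolean function $f$ such that $R(x,y)=f\big((G(x_i,y_i))_{i,G}\big)$ for all $x\in U$ and $y\in W$.*
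- (b) *If $K(R)$ is scattered, then so is each $K(G,U_i)$, and*
$$\max_{i,G}\operatorname{rk}(G,U_i)\ \le\ \operatorname{rk}(R,U)\ \le\ \bigoplus_{i,G}\operatorname{rk}(G,U_i).$$

*Proof.* (a) Suppose $(x,y),(x',y')\in U\times W$ satisfy $G(x_i,y_i)=G(x'_i,y'_i)$ for all $(i,G)$. Change $(x,y)$ into $(x',y')$ one block at a time. Since $U$ is a box, the first word stays in $U$. So the $i$-th change happens in a context whose residual belongs to $\mathcal G_i(U)$, and it does not alter the value of $R$. Hence $R(x,y)=R(x',y')$.

(b) Let $(s,t)$ be a context witnessing $G\in\mathcal G_i(U)$. For $u\in U_i$ we have $su\in U$, and the continuous map $Z\mapsto\{v\in W_{I_i}:tv\in Z\}$ sends $R_{su}$ to $G_u$. So $K(G,U_i)$ is a closed subspace of a continuous image of $K(R,U)$. Lemma 4(a) gives scatteredness and the first inequality.

For the second inequality, consider the map
$$\prod_{i,G}K(G,U_i)\to 2^W,\qquad (Z_{i,G})\mapsto\big\{y: f\big(([y_i\in Z_{i,G}])_{i,G}\big)=1\big\},$$
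where brackets denote truth values. It is continuous, because each output bit depends on finitely many input bits. By (a), it sends $(G_{x_i})_{i,G}$ to $R_x$ for each $x\in U$. Its image is compact and therefore contains $K(R,U)$. Apply Lemma 4(a) and (b). ∎

**Proof of Theorem 2.** We use induction on $\alpha$. Let $R$ have width at most $k$, and put $\lambda=\omega^\alpha$. Every residual $G$ of $R$ has width at most $k$, and $K(G)$ is scattered by Lemma 6(b) with $U=W$.

The order $L$ is the sum of its finitely many $\sim_{1+\alpha}$-classes. By Lemma 6(b), $\operatorname{rk}(R)$ is at most a finite natural sum of ranks of residuals on these classes. So we may assume that $L$ is a single class.

Every interval $I=[a,b]$ then has $\mathrm{FC}_*(I)<1+\alpha$, by the definition of $a\sim_{1+\alpha}b$. Either $I$ is finite, in which case $W_I$ is finite, or the induction hypothesis applies to $I$ with some $\alpha'<\alpha$. In both cases
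$$\operatorname{rk}(G)<\lambda\quad\text{for every $[a,b]$-residual $G$ of $R$.}\tag{1}$$

Put $c=2k+1$ and $N=2k\cdot2^k+1$. We show that $\operatorname{rk}(R)<\lambda c^N$, which suffices. Suppose otherwise.

*Step 1: boxes of prescribed rank.* For $m=1,\dots,N$, Lemma 4(d) gives a basic clopen set $O_m\subseteq2^W$ such that $K(R)\cap O_m$ has rank $\lambda c^m$. Put $V_m=\{x:R_x\in O_m\}$. Since $O_m$ is clopen, $K(R,V_m)=K(R)\cap O_m$.

The sets $O_1,\dots,O_N$ depend only on a finite set $P\subseteq W$ of coordinates. Choose an interval $I_2=[a,b]$ containing the supports of all words in $P$, and write $L=I_1+I_2+I_3$. Partition each $W_{I_i}$ into finitely many *cells*, putting $u$ and $u'$ in the same cell if
$$G(u,y_i)=G(u',y_i)\quad\text{for all $I_i$-residuals $G$ of $R$ and all $y\in P$.}$$
For $i\in\{1,3\}$ there are at most $2^k$ cells, because $y_i$ is the blank word for every $y\in P$.

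By Lemma 6(a) applied to the box $W$, the cells of $x_1,x_2,x_3$ determine $R_x\cap P$. So each $V_m$ is a finite union of products of three cells. By Lemma 4(c), one of these boxes, $U^m$, satisfies $\operatorname{rk}(R,U^m)=\lambda c^m$.

*Step 2: counting.* Let $\rho_m$ be the largest of the at most $2k$ ordinals $\operatorname{rk}(G,U^m_i)$ with $i\in\{1,3\}$ and $G\in\mathcal G_i(U^m)$. We claim that
$$\lambda c^{m-1}<\rho_m\le\lambda c^m .$$
The right inequality is the first inequality of Lemma 6(b). In the second inequality of that lemma, the terms with $i=2$ have natural sum below $\lambda$, by (1). So $\rho_m\le\lambda c^{m-1}$ would give the contradiction
$$\lambda c^m<\lambda\,(2k\,c^{m-1})\oplus\lambda\le\lambda c^m .$$

Thus $\rho_1,\dots,\rho_N$ are distinct. But each is determined by an index $i\in\{1,3\}$, one of at most $k$ residuals on $I_i$, and one of at most $2^k$ cells of $W_{I_i}$. This allows at most $2k\cdot2^k<N$ values, a contradiction. ∎

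**Proof of Theorem 1.** If $\mathrm{FC}_*(L)=0$, then $L$, $W$ and $A$ are finite. Otherwise, the order of $A$ has finite width by Lemma 3, and $K(\le)$ is scattered of rank $\mathrm{FC}_*(A)$ by Lemma 5. Apply Theorem 2. ∎

## 4. Two further consequences

This section is not needed for Theorem 1.

### Well-founded forests

A *forest* is a partial order $F$ in which each set ${\uparrow}x=\{y:x\le y\}$ is a finite chain. If $F$ is well-founded, put $\operatorname{ht}(x)=\sup\{\operatorname{ht}(z)+1:z<x\}$. The *height* of $F$ is $\sup_x(\operatorname{ht}(x)+1)$.

Kartzow and Schlicht [8] bound the height of a finite word $L$-oracle-automatic well-founded forest by $\omega^{\mathrm{FC}(L)+1}$ when $L$ is an ordinal or has finite rank. For general scattered $L$ they obtain $\omega^{\omega\cdot(\mathrm{FC}(L)+1)}$, using the analysis of forests in [5]. The stronger bound in fact holds for every scattered $L$.

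**Corollary 7.** *If $L$ is scattered, every finite word $L$-oracle-automatic well-founded forest $F$ has height below $\omega^{\mathrm{FC}_*(L)+1}$.*

*Proof.* The case of finite $L$ is trivial, so let $\mathrm{FC}_*(L)=1+\alpha$ and $K=K(\le)$. Being an upward closed chain in $F$ is a closed condition. So, by well-foundedness, each member of $K$ is empty or of the form ${\uparrow}x$. In particular it is finite.

Let $K_x$ be the clopen set $\{Z\in K:x\in Z\}=\{{\uparrow}z:z\le x\}$. If $S\subseteq K$ has a nonempty member, choose $x$ minimal with ${\uparrow}x\in S$. Then $K_x$ isolates ${\uparrow}x$ in $S$. Hence $K$ is scattered, and $\operatorname{rk}K<\omega^{\alpha+1}$ by Lemma 3 and Theorem 2.

We show by induction that $\operatorname{ht}(x)\ge\omega\beta$ implies $K_x\cap K^{(\beta)}\ne\emptyset$. The case $\beta=0$ is clear, and the limit step follows from compactness. If $\operatorname{ht}(x)\ge\omega\beta+\omega$, there are elements $z<x$ of each height $\omega\beta+n$. By induction, each of these lies in a member of $K^{(\beta)}$, which then also contains $x$. Members of $K$ are finite, so the compact set $K_x\cap K^{(\beta)}$ is infinite. It therefore meets $K^{(\beta+1)}$.

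So $F$ has height at most $\omega(\operatorname{rk}K+1)<\omega\cdot\omega^{\alpha+1}=\omega^{1+\alpha+1}$. ∎

### The atomless Boolean algebra

The countable atomless Boolean algebra is not word-automatic [9], even with an oracle [1]. It is shown in [8] (see also [6]), by pumping and growth estimates, that it has no finite word presentation over any ordinal when no oracle is allowed. The last question in [8] asks about other index orders and oracles. We answer it for finite word presentations over all scattered orders.

**Lemma 8.**

- (a) *A relation that is first-order definable on $W$, with parameters, from relations of finite width has finite width. The bound is independent of the parameters.*
- (b) *The union of an increasing sequence of relations of width at most $k$ has width at most $k$.*

*Proof.* (a) Equality has width at most $2$. Taking residuals commutes with Boolean operations and with permuting, identifying or adding variables. After a parameter $b$ is substituted, each $I$-residual arises from an old one by substituting $b|_I$. Finally, each residual of $\exists z\,R$ is a union of projections of residuals of $R$, so a quantifier raises the width from $k$ to at most $2^k$.

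(b) If $k+1$ contexts give distinct $I$-residuals of the union, finitely many tuples witness this. Some member of the sequence agrees with the union on those tuples, and so has width greater than $k$. ∎

**Corollary 9.** *The countable atomless Boolean algebra $B$ is not finite word $L$-oracle-automatic for any scattered $L$.*

*Proof.* Suppose it is. Then $B\subseteq W$, and its order has finite width by Lemmas 3 and 8(a). Replace $L$ by the countable suborder formed by the supports of the elements of $B$. This does not increase the width, since a residual on an interval of the suborder is a restriction of a residual on its convex hull. The condensations of a countable order stabilise at a countable stage, so now $\mathrm{FC}_*(L)\le1+\alpha$ for some countable $\alpha$.

Put $\beta=\omega^{\alpha+1}$, and let $X$ be the ordinal $\omega^\beta+1$ with the order topology. This compact space is scattered of rank $\beta$, its isolated points are dense, and it has countably many clopen sets. Since $B$ is the free Boolean algebra on $\aleph_0$ generators [11], there is a homomorphism $h$ from $B$ onto the algebra of clopen subsets of $X$. Its kernel $J$ is countable, hence an increasing union of principal ideals. By Lemma 8, $J$ has finite width.

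Define
$$R(x,y)\iff x,y\in B,\ \ h(x)\text{ is an atom, and } h(x)\subseteq h(y).$$
Since $h$ is onto and $h(x)\subseteq h(y)$ means $x\setminus y\in J$, the relation $R$ is first-order definable from $\le$ and $J$. So it has finite width.

The map $e:X\to2^W$ given by $e(p)=\{y\in B:p\in h(y)\}$ is continuous and injective, hence an embedding. The nonempty rows of $R$ are exactly the sets $e(p)$ with $p$ isolated. Therefore $K(R)=e(X)\cup\{\emptyset\}$, which is scattered of rank $\omega^{\alpha+1}$. This contradicts Theorem 2. ∎
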